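\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\tcl}{\mathrm{tcl}}
\newcommand{\tclo}{\mathrm{tcl}_{\mathrm{odd}}}

\title{Haj\'os' conjecture and stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\'os conjectured that every graph of chromatic number $t$ contains a subdivision of $K_t$. The conjecture is false in general. It is known to hold for Kneser graphs, even if every path of the subdivision is required to have odd length. For Schrijver graphs, which are vertex-critical subgraphs of Kneser graphs, the weaker conclusion of an odd $K_t$-minor was known.

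\noindent We prove that every Schrijver graph of chromatic number $t$ contains a totally odd subdivision of $K_t$. The same holds for all $s$-stable Kneser graphs, with no restriction on the parameters.

\noindent We also determine how fast the largest clique subdivision in these graphs grows. For fixed $d\ge2$, its order in the Schrijver graph $S(2k+d,k)$ is $\Theta(k^{\lfloor 2d/3\rfloor/2})$. For fixed $s\ge 3$ and $d\ge 1$, its order in the $s$-stable Kneser graph on $k$-subsets of $[sk+d]$ is $\Theta(k^{d/2})$. Both estimates hold for ordinary and for totally odd subdivisions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{subdivision} of $K_t$ in a graph $G$ consists of $t$ \emph{branch vertices} and, for every two of them, a path joining them. The paths must be internally disjoint and must have no branch vertex in their interior. The subdivision is \emph{totally odd} if each path has an odd number of edges. We write $\tcl(G)$ for the largest $t$ such that $G$ contains a subdivision of $K_t$, and $\tclo(G)$ for the largest $t$ such that it contains a totally odd one. The following classical conjecture relates subdivisions to colorings.

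\begin{conjecture}[Haj\'os, cf.~\cite{catlin}]\label{con:hajos}
Every graph $G$ satisfies $\tcl(G)\ge \chi(G)$.
\end{conjecture}

Dirac~\cite{dirac} proved this for $\chi(G)\le 4$. In that range even $\tclo(G)\ge\chi(G)$ holds, as conjectured by Toft and proved by Zang~\cite{zang} and Thomassen~\cite{thomassen}. On the other hand, Catlin~\cite{catlin} found counterexamples of every chromatic number at least $7$, and Erd\H{o}s and Fajtlowicz~\cite{ef} showed that almost all graphs are counterexamples.

A totally odd subdivision of $K_t$ yields $K_t$ as a minor, as an odd-minor and as an immersion. A graph with $\tclo(G)\ge\chi(G)$ therefore satisfies not only Conjecture~\ref{con:hajos}, but also Hadwiger's conjecture and its odd variant due to Gerards and Seymour. These two conjectures have now been disproved as well~\cite{kssw,openai}. It remains of interest to know which sources of large chromatic number do force such structures.

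\medskip
\paragraph{\textbf{Stable Kneser graphs.}} The standard examples of graphs whose chromatic number is large for topological reasons are the following.

\begin{definition}[cf.~\cite{schrijver,meunier}]
Let $s,k,n$ be positive integers with $n\ge sk$. A subset of $[n]=\{1,\ldots,n\}$ is \emph{$s$-stable} if any two of its elements $x<y$ satisfy $s\le y-x\le n-s$. The \emph{$s$-stable Kneser graph} $K_s(n,k)$ has the $s$-stable $k$-subsets of $[n]$ as vertices, and its edges are the pairs of disjoint sets. The graph $K(n,k):=K_1(n,k)$ is the \emph{Kneser graph}, and $S(n,k):=K_2(n,k)$ is the \emph{Schrijver graph}.
\end{definition}

Coloring each set by its least element shows that
\begin{equation}\label{eq:chi}
\chi(K_s(n,k))\le n-s(k-1).
\end{equation}
Lov\'asz~\cite{lovasz} proved that $\chi(K(n,k))=n-2k+2$ for $n\ge 2k$. Schrijver~\cite{schrijver} showed that $S(n,k)$ is a vertex-critical subgraph with the same chromatic number. Meunier~\cite{meunier} conjectured that equality holds in~\eqref{eq:chi} for all $s\ge2$.

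Simonyi and Zsb\'an~\cite{sz} were the first to look for odd clique minors and totally odd subdivisions in these graphs. For fixed $t=n-2k+2$ and sufficiently large $n$, they found a totally odd subdivision of $K_t$ in $K(n,k)$ and an odd $K_t$-minor in $S(n,k)$. The assumption on $n$ was removed from the second result by Steiner~\cite{steiner}, and from the first by Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{ejmpqy}. The latter authors also proved that for each $t\ge 8$, the parameter $\tclo$ is unbounded on $t$-chromatic Kneser graphs.

Schrijver graphs leave far less room for disjoint paths than Kneser graphs. For fixed $t$, their number of vertices is polynomial rather than exponential in $k$. The results above leave the following problem, which to our knowledge has remained open.

\begin{problem}\label{prob}
Does every Schrijver graph $G$ contain a totally odd subdivision of $K_{\chi(G)}$?
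\end{problem}

\medskip
\paragraph{\textbf{Our results.}} Our first theorem answers Problem~\ref{prob} positively, and does so for all stable Kneser graphs.

\begin{theorem}\label{thm:main}
Let $s\ge 2$, $k\ge 1$ and $n\ge sk$. Then $K_s(n,k)$ contains a totally odd subdivision of $K_{n-s(k-1)}$. In particular, $\tclo(K_s(n,k))\ge\chi(K_s(n,k))$.
\end{theorem}

The case $s=2$ implies both the odd-minor theorem for Schrijver graphs in~\cite{steiner} and the subdivision theorem for Kneser graphs in~\cite{ejmpqy}.

Next, we fix the chromatic number $t=d+2$ and determine the order of magnitude of the largest clique subdivision in a Schrijver graph. For $d=0$ and $d=1$, the graph $S(2k+d,k)$ is an edge and an odd cycle, respectively. The following theorem covers all other cases.

\begin{theorem}\label{thm:schrijver}
For every fixed $d\ge 2$, both $\tcl(S(2k+d,k))$ and $\tclo(S(2k+d,k))$ are $\Theta\big(k^{\lfloor 2d/3\rfloor/2}\big)$ as $k\to\infty$.
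\end{theorem}

Thus $\tclo$ is unbounded on $t$-chromatic Schrijver graphs if and only if $t\ge4$. The exponent in Theorem~\ref{thm:schrijver} is smaller than the exponent $d/2$ allowed by the number of vertices. The reason is that the vertices of large degree have few neighbors in total. This obstruction disappears for $s\ge 3$.

\begin{theorem}\label{thm:stable}
For every fixed $s\ge 3$ and $d\ge 1$, both $\tcl(K_s(sk+d,k))$ and $\tclo(K_s(sk+d,k))$ are $\Theta(k^{d/2})$ as $k\to\infty$.
\end{theorem}

All proofs are self-contained. Throughout, we write $d:=n-sk$, so that $n-s(k-1)=s+d$.

\section{Proof of Theorem~\ref{thm:main}}

Schrijver graphs can have large odd girth, so some of our paths must be long. To build them we use a device from Steiner's construction of odd-minors in~\cite[Section~3]{steiner}. A stable set is rotated around an odd cycle on an initial segment of $[n]$, while the rest of the set moves back and forth by one position to preserve stability. In~\cite{steiner} this rest is a single element. Here it is a pair, which provides a separate path for every two branch vertices.

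\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=1$, the graph is complete on $n=s+d$ vertices. If $d=0$, the $s$ residue classes modulo $s$ form a clique. So assume that $k\ge2$ and $d\ge1$. In each of the three cases below, we list $s+d$ branch vertices and join every non-adjacent pair by an odd path. Adjacent branch vertices are joined by their edge.

\medskip
\paragraph{\textbf{Case 1.} $k=2$.} The vertices are the pairs in $[2s+d]$ whose difference lies between $s$ and $s+d$. The branch vertices are $X_i:=\{i,i+s\}$ for $i\in[s+d]$. The only non-adjacent pairs are $X_i,X_{i+s}$ with $i\in[d]$. Define
\[
U_i:=\{i+1,i+s+2\},\qquad
V_i:=\begin{cases}\{1,s+2\},&\text{if }i=1,\\ \{i-1,i+s+1\},&\text{if }2\le i\le d.\end{cases}
\]
The sets $V_1,U_1,\ldots,U_d$ are distinct pairs of difference $s+1$. The sets $V_2,\ldots,V_d$, which occur only if $d\ge 2$, are distinct pairs of difference $s+2$. Hence these are $2d$ distinct vertices, and none is a branch vertex. Since $s\ge2$, consecutive sets in $X_i,U_i,V_i,X_{i+s}$ are disjoint. These paths of length three complete the subdivision.

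\medskip
\paragraph{\textbf{Case 2.} $k\ge3$ and $s=2$.} Put $b:=2k-3$ and $B_0:=\{2,4,\ldots,b-1\}$. For $0\le \ell\le b$, let $B_\ell\subseteq[b]$ be obtained by adding $\ell$ modulo $b$ to every element of $B_0$. These are $2$-stable $(k-2)$-subsets of $[b]$. We have $B_b=B_0$ and $B_\ell\cap B_{\ell+1}=\emptyset$. The sets $B_0,\ldots,B_{b-1}$ are distinct, since $\{b,1\}$ is the only cyclically consecutive pair of $[b]$ that misses $B_0$. Moreover, $b\notin B_\ell$ for even $\ell$, and $1\notin B_\ell$ for odd $\ell$.

We denote the remaining elements of $[n]$ by $\overline{x}:=b+1+x$ for $0\le x\le d+2$. Call a pair $(x,y)$ \emph{admissible} if $x\ge0$ and $x+2\le y\le d+1$. For such a pair and $0\le\ell\le b$, let
\[
V_\ell(x,y):=\begin{cases}B_\ell\cup\{\overline{x},\overline{y}\},&\text{if $\ell$ is even},\\
B_\ell\cup\{\overline{x+1},\overline{y+1}\},&\text{if $\ell$ is odd}.\end{cases}
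\]
For even $\ell$ this set contains neither $b$ nor $n$, and for odd $\ell$ it contains neither $1$ nor $b+1$. Hence it is a vertex of $S(n,k)$. Since $y\ge x+2$, the vertices $V_\ell(x,y)$ and $V_{\ell+1}(x,y)$ are adjacent.

The $d+2$ branch vertices are
\[
X_i:=B_0\cup\{\overline{0},\overline{i}\}\quad(3\le i\le d+2),\qquad
Y_a:=\{1,3,\ldots,b\}\cup\{\overline{a}\}\quad(a=1,2).
\]
All of them are $2$-stable; for $Y_2$ this uses $\overline 2=2k<n$. Every $X_i$ is adjacent to $Y_1$ and to $Y_2$. For $3\le i<j\le d+2$, the pair $(i-2,j-1)$ is admissible, and we use the path
\[
X_i,\ V_1(i-2,j-1),\ \ldots,\ V_{b-1}(i-2,j-1),\ X_j.
\]
Its first edge exists because $\{0,i\}\cap\{i-1,j\}=\emptyset$, and its last edge exists because $\{i-2,j-1\}\cap\{0,j\}=\emptyset$. Its length $b$ is odd. For the remaining pair we use the path
\[
Y_1,\ V_0(0,2),\ V_1(0,2),\ \ldots,\ V_b(0,2),\ Y_2
\]
of odd length $b+2$. Here $V_0(0,2)=B_0\cup\{\overline0,\overline2\}$ is disjoint from $Y_1$, and $V_b(0,2)=B_0\cup\{\overline1,\overline3\}$ is disjoint from $Y_2$. Neither is a branch vertex.

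Every other internal vertex has the form $V_\ell(x,y)$ with $1\le\ell\le b-1$. Its intersection with $[b]$ distinguishes it from the branch vertices and from $V_0(0,2)$ and $V_b(0,2)$. This intersection also determines $\ell$, and the other two elements then determine $(x,y)$. As different paths use different admissible pairs, the paths are internally disjoint.

\medskip
\paragraph{\textbf{Case 3.} $k\ge3$ and $s\ge3$.} This time put $\overline x:=(k-2)s+1+x$. For $0\le a<s$ and $0\le i\le j\le d$, let
\[
V_a(i,j):=\{a+1+\ell s:0\le \ell\le k-3\}\cup\{\overline{a+i},\overline{a+s+j}\}.
\]
These are distinct $s$-stable $k$-subsets of $[n]$. Two of them, $V_a(i,j)$ and $V_{a'}(i',j')$, are adjacent if and only if
\[
a\ne a'\quad\text{and}\quad\{a+i,a+s+j\}\cap\{a'+i',a'+s+j'\}=\emptyset.
\]
In particular, $V_a(i,j)$ and $V_{a'}(i,j)$ are adjacent whenever $a\ne a'$.

The branch vertices are $X_j:=V_0(0,j)$ for $0\le j\le d$ and $Y_a:=V_a(0,0)$ for $1\le a<s$. The vertices $Y_a$ form a clique, and $X_j$ is adjacent to $Y_a$ unless $j=a$. For $0\le i<j\le d$, we use the path
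\[
X_i,\ V_1(i,j),\ V_2(i,j),\ X_j.
\]
For $1\le a\le\min\{d,s-1\}$, we choose $a'\in[s-1]\setminus\{a\}$ and use the path
\[
X_a,\ V_a(a,a),\ V_{a'}(a,a),\ Y_a.
\]
The criterion above shows that all listed edges exist. The internal vertices of different paths have different pairs $(i,j)$, and none of them is a branch vertex. This completes the construction. The last assertion of the theorem follows from~\eqref{eq:chi}.
\end{proof}

\section{The largest clique subdivisions in stable Kneser graphs}

In this section we prove Theorems~\ref{thm:schrijver} and~\ref{thm:stable}. The numbers $s\ge 2$ and $d\ge1$ are fixed, $n=sk+d$, and $k$ is sufficiently large. Implicit constants may depend on $s$ and $d$. Both upper bounds use the following standard count, cf.~\cite{ef}.

\begin{observation}\label{obs:count}
Suppose that $K_s(n,k)$ contains a subdivision of $K_m$, and that at most $N$ vertices are adjacent to a branch vertex. Then $m=O(\sqrt N+1)$.
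\end{observation}

\begin{proof}
By~\eqref{eq:chi}, the branch vertices split into $t:=s+d$ independent sets. By convexity, at least $m(m-t)/(2t)$ pairs of them are non-adjacent. The path joining such a pair has an internal vertex adjacent to a branch vertex. Hence $m(m-t)\le 2tN$.
\end{proof}

For the lower bounds, we describe a stable set by the positions of its excess gaps.

\begin{definition}
A \emph{configuration} is a multiset $W$ of $d$ integers from $\{0,\ldots,k\}$, called \emph{tokens}. For any multiset $W$ of integers, let $h_W(i)$ be the number of its elements that are smaller than $i$. For a configuration $W$ and $0\le a<s$, put
\[
R_a(W):=\{s(i-1)+1+a+h_W(i): i\in[k]\}.
\]
\end{definition}

Each $R_a(W)$ is a vertex of $K_s(n,k)$, and $R_0(W),\ldots,R_{s-1}(W)$ form a clique. The values of $h_W$ on $[k]$ determine $W$, so each map $R_a$ is injective. We write $+$ for the union of multisets, and $2P$ for $P+P$.

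\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Each element of $[n]$ lies in exactly $\binom{k+d-1}{d}$ sets that are $s$-stable and of size $k$. Hence the graph has $\frac nk\binom{k+d-1}{d}=O(k^d)$ vertices, and Observation~\ref{obs:count} gives the upper bound.

For the lower bound, write $W\prec W'$ if the sorted tokens satisfy
\[
w_1\le w_1'\le w_2\le w_2'\le\cdots\le w_d\le w_d'.
\]
In this case $h_W-h_{W'}$ takes only the values $0$ and $1$. Thus every element of $R_1(W)$ exceeds an element of $R_0(W')$ by $1$ or $2$. Since $s\ge3$, the vertices $R_1(W)$ and $R_0(W')$ are adjacent.

Let $q:=\lfloor (k-1)/(3d)\rfloor$. For $c\in[q]^d$, define configurations $U_c$, $W_c$ and $T_c$ whose $j$-th tokens are, respectively,
\[
3q(j-1)+2c_j-1,\qquad 3q(j-1)+2c_j,\qquad 3q(j-1)+2q+c_j.
\]
These $3q^d$ configurations are distinct. None contains the token $0$, so for each of them $R_a(W)$ has least element $a+1$ and determines both $a$ and $W$. For all $c,x\in[q]^d$ we have $U_c\prec W_c$, $U_c\prec T_x$ and $W_c\prec T_x$. Hence, for $x\neq y$,
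\[
R_0(T_x),\ R_1(W_c),\ R_2(W_c),\ R_0(W_c),\ R_1(U_c),\ R_0(T_y)
\]
is a path of length five. Take $\lfloor q^{d/2}\rfloor$ of the vertices $R_0(T_x)$ as branch vertices, and use a different $c$ for every pair. This gives a totally odd clique subdivision of order $\Omega(k^{d/2})$.
\end{proof}

From now on, $s=2$. A vertex $A$ of $S(n,k)$ cuts the cyclically ordered set $[n]$ into $k$ non-empty intervals of non-members, the \emph{gaps} of $A$. Their sizes $\gamma_1,\ldots,\gamma_k$ satisfy $\sum_i(\gamma_i-1)=d$. Put
\[
\varepsilon(A):=\sum_{i=1}^k\left\lfloor\frac{\gamma_i-1}{2}\right\rfloor.
\]
The next lemma contains the trade-off behind the exponent in Theorem~\ref{thm:schrijver}.

\begin{lemma}\label{lem:degree}
The following statements hold in $S(2k+d,k)$.
\begin{enumerate}
\item Every vertex $A$ has degree at most $4^dk^{\varepsilon(A)}$.
\item For $0\le e\le d$, only $O(k^{d-e})$ vertices have a neighbor $A$ with $\varepsilon(A)\ge e$.
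\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_k$ be the gaps of $A$, and let $B$ be a neighbor of $A$. By stability, $|B\cap G_i|\le\lceil\gamma_i/2\rceil$ for every $i$.

(1) Since $\sum_i\lceil\gamma_i/2\rceil=k+\varepsilon(A)$, the set $B$ misses at most $\varepsilon(A)$ gaps of size one. The larger gaps have at most $2d$ elements in total, so $B$ can meet them in at most $4^d$ ways. This choice determines how many gaps of size one are missed. There are then at most $k^{\varepsilon(A)}$ ways to select them.

(2) Call a cyclically consecutive pair of $[n]$ \emph{free} if it is disjoint from $B$. There are exactly $d\ge1$ free pairs. They determine $B$, because every other consecutive pair contains exactly one element of $B$. Put
\[
\delta_i:=\gamma_i-|B\cap G_i|-\left\lfloor\frac{\gamma_i-1}{2}\right\rfloor .
\]
These are non-negative integers with sum $d-\varepsilon(A)$. If $\delta_i=0$, then $\gamma_i$ is odd and $|B\cap G_i|=(\gamma_i+1)/2$. In that case $B$ contains every second element of $G_i$, including both ends, so no free pair meets $G_i$.

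Every consecutive pair meets some gap of $A$, and each gap is met by at most $d+2$ such pairs. If $\varepsilon(A)\ge e$, the free pairs therefore lie in at most $d-e$ runs of $d+2$ successive pairs. This leaves at most $(2^{d+2}n)^{d-e}$ possibilities for $B$.
\end{proof}

Call two configurations $W,W'$ \emph{linked} if $R_0(W)$ is adjacent to $R_1(W')$, or $R_0(W')$ is adjacent to $R_1(W)$. Our paths will be assembled from two kinds of moves. A single token may move by one position, and two equal tokens may jump together.

\begin{lemma}\label{lem:moves}
Let $W$ and $W'$ be configurations.
\begin{enumerate}
\item We have $R_0(W)=R_1(W')$ if and only if $W'$ arises from $W$ by replacing a token $0$ by a token $k$.
\item If $W'$ arises from $W$ by changing one token by $\pm1$, then $W$ and $W'$ are linked.
\item If $W=V+2P$ and $W'=V+2P'$, where $h_P(v)=h_{P'}(v)$ for all $v\in V$, then $R_0(W)$ is adjacent to $R_1(W')$.
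\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both conditions say that $h_W=h_{W'}+1$ on $[k]$.

(2) By symmetry, assume that a token $i$ of $W$ is replaced by $i-1$. Write $R_0(W)=\{a_1<\cdots<a_k\}$. Then $R_1(W')$ consists of $a_i+2$ and the numbers $a_j+1$ with $j\ne i$. If $i<k$, then $a_{i+1}\ge a_i+3$, because $i\in W$. Hence the two sets are disjoint.

(3) Write $V=\{v_1\le\cdots\le v_f\}$. Put $b_j:=2v_j+j+2h_P(v_j)$ for $j\in[f]$, and put $b_0:=-\infty$ and $b_{f+1}:=\infty$. This sequence is increasing. Let $i\in[k]$ and $j:=h_V(i)$. Then $v_j<i$ if $j\ge1$, and $i\le v_{j+1}$ if $j<f$. Hence the $i$-th element $2i-1+j+2h_P(i)$ of $R_0(W)$ is at least $b_j+1$ and at most $b_{j+1}-2$. By the assumption, the same bounds hold with $P'$ in place of $P$.

It follows that $R_0(W)$ and $R_1(W')$ lie in the union of the open intervals $(b_j,b_{j+1})$. In the $j$-th interval, the elements of $R_0(W)$ are congruent to $j+1$ modulo $2$, and those of $R_1(W')$ are congruent to $j$. So the two sets are disjoint.
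\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schrijver}]
Put $e:=\lceil d/3\rceil$ and $g:=d-2e$. Since $d\ge2$, we have
\[
g\ge0,\qquad 0\le e-g\le2,\qquad e+g=d-e=\lfloor 2d/3\rfloor.
\]

For the upper bound, consider a subdivision of $K_m$. If some branch vertex $A$ has $\varepsilon(A)\le e-1$, then Lemma~\ref{lem:degree}(1) gives $m-1\le4^dk^{e-1}$. This suffices, as $e-1\le(e+g)/2$. Otherwise, Lemma~\ref{lem:degree}(2) and Observation~\ref{obs:count} give $m=O(k^{(d-e)/2})$.

It remains to construct a totally odd clique subdivision of order $\Omega(k^{(e+g)/2})$. Along each of its paths, one token will travel down to $0$, reappear at $k$, and travel down again. Passing from $0$ to $k$ makes the length odd. The other tokens record which path is being traversed, which keeps the paths disjoint.

\medskip
\paragraph{\textbf{The branch vertices.}} Let
\[
q:=\left\lfloor\frac{k}{4(g+1)(d+3)}\right\rfloor,\qquad D:=4(g+1)q,\qquad r:=\lfloor q^{(e-g)/2}\rfloor\le q.
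\]
For $1\le j\le g+e-1$, the \emph{zone} $Z_j$ is the set of integers in $[(j+3)D,(j+4)D)$. All zones lie in $[4D,k)$. Let $Q:=\{0,\ldots,q-1\}^g$ and $C:=\{0,\ldots,4q-1\}^e$. For $x\in Q$ and $c\in C$, let $M(x,c)$ be the multiset consisting of
\begin{itemize}
\item one token $(j+3)D+x_j\in Z_j$ for each $j\in[g]$, and
\item two tokens $(g+i+2)D+c_i\in Z_{g+i-1}$ for each $2\le i\le e$.
\end{itemize}
It has $d-2$ tokens. For each \emph{label} $(x,\alpha)\in Q\times[r]$, define the configuration
\[
T(x,\alpha):=\{\alpha,\alpha\}+M(x,0).
\]
The branch vertices are the sets $R_1(T(x,\alpha))$. There are $q^gr=\Omega(k^{(e+g)/2})$ of them.

\medskip
\paragraph{\textbf{The routes.}} Since $(4q)^gr^2\le(4q)^e$, we may fix an injection
\[
\iota:\{0,\ldots,2q-1\}^g\times\{0,1\}^g\times[r]^2\longrightarrow C.
\]
Order each pair of distinct labels arbitrarily. For such a pair $\pi=((x,\alpha),(y,\beta))$, let $\theta_j:=1$ if $x_j<y_j$ and $\theta_j:=0$ otherwise. Put
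\[
c:=\iota(x+y,\theta,\alpha,\beta),\qquad u:=D+(g+1)c_1.
\]
Then $D\le u<2D$ and $2u+g<4D$. We define two sequences of configurations.

The sequence $\mathcal A_\pi$ starts at $\{u,u\}+M(x,c)$. We alternately decrease the smallest token by one and increase the second smallest token by one, until we reach $\{0,2u\}+M(x,c)$.

The sequence $\mathcal B_\pi$ starts at $\{2u,k\}+M(x,c)$. We call the token $2u$ the \emph{anchor} and the token $k$ the \emph{walker}. The walker is repeatedly decreased by one. For $j=g,g-1,\ldots,1$ in turn, when the walker reaches $(j+3)D+x_j$, we insert the following two steps before it continues.
\begin{enumerate}
\item Both tokens at $(j+3)D+x_j$, one of which is the walker, are moved to $(j+3)D+y_j$. This step is omitted if $x_j=y_j$.
\item The anchor is increased by one.
\end{enumerate}
The sequence ends when the walker reaches the anchor, that is, at the configuration $\{2u+g,2u+g\}+M(y,c)$.

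In both sequences, consecutive configurations are linked. For step~(1) this follows from Lemma~\ref{lem:moves}(3), because $Z_j$ contains no other token. For all other steps it follows from Lemma~\ref{lem:moves}(2).

\medskip
\paragraph{\textbf{Claim.}} \emph{No configuration occurs in two of the sequences $\mathcal A_\pi$, $\mathcal B_\pi$, as $\pi$ ranges over all pairs. No configuration $T(x,\alpha)$ occurs in any of them.}

\begin{proof}
The smallest token is less than $2D$ throughout $\mathcal A_\pi$, and at least $2D$ throughout $\mathcal B_\pi$. In both sequences the two smallest tokens have sum at least $2D-1$. In $T(x,\alpha)$ their sum is $2\alpha\le2q<2D-1$. Hence it suffices to recover $\pi$ from any configuration in $\mathcal A_\pi$, and from any configuration in $\mathcal B_\pi$.

For this it is enough to recover $c$ and some $z\in Q$ with $z_j\in\{x_j,y_j\}$ for all $j$. Indeed, $c$ determines $\alpha$, $\beta$, $\theta$ and $x+y$. Then $z_j$ and $x_j+y_j$ determine the set $\{x_j,y_j\}$, and $\theta_j$ tells which element is which.

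In a configuration of $\mathcal A_\pi$, the two smallest tokens have sum $2u$ or $2u-1$. This determines $u$, and hence $c_1$. The other tokens form $M(x,c)$, which determines $x$ and $c_2,\ldots,c_e$.

A configuration of $\mathcal B_\pi$ has the form $\{2u+\ell,w\}+M(z,c)$. Here $0\le\ell\le g$, the walker satisfies $w\ge2u+\ell$, and $z_j\in\{x_j,y_j\}$ for all $j$. Its smallest token is $2D+2(g+1)c_1+\ell$, which determines both $c_1$ and $\ell$. For $2\le i\le e$, the unique repeated token in $Z_{g+i-1}$ determines $c_i$. Finally, let $j\in[g]$. If $\ell\le g-j$, the walker has not yet moved below $(j+3)D+z_j$, so this is the smallest token in $Z_j$. If $\ell>g-j$, it is the largest token in $Z_j$. In either case we recover $z_j$.
\end{proof}

\paragraph{\textbf{The paths.}} Let $\mathcal W$ be one of the sequences $\mathcal A_\pi$, $\mathcal B_\pi$. Let $H(\mathcal W)$ be the subgraph of $S(n,k)$ on the vertices $R_0(W)$ and $R_1(W)$ for $W\in\mathcal W$, with all edges of the form $R_0(W)R_1(W')$ for $W,W'\in\mathcal W$.

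Among all configurations defined above, only the first ones of the sequences $\mathcal B_\pi$ contain the token $k$. By the Claim and Lemma~\ref{lem:moves}(1), the only coincidences among the vertices $R_a(W)$ for these configurations are therefore
\[
F_\pi:=R_0\big(\{0,2u\}+M(x,c)\big)=R_1\big(\{2u,k\}+M(x,c)\big),
\]
one for each pair $\pi$. Thus the graphs $H(\mathcal W)$ contain no branch vertex. They are pairwise disjoint, except that $H(\mathcal A_\pi)$ and $H(\mathcal B_\pi)$ share the vertex $F_\pi$. Each $H(\mathcal W)$ is bipartite, with the vertices $R_0(W)$ on one side and the vertices $R_1(W)$ on the other. It is connected, since it contains every edge $R_0(W)R_1(W)$ and consecutive configurations are linked.

Fix $\pi=((x,\alpha),(y,\beta))$, and put
\[
I:=R_0\big(\{u,u\}+M(x,c)\big),\qquad J:=R_0\big(\{2u+g,2u+g\}+M(y,c)\big).
\]
There is a path from $I$ to $F_\pi$ in $H(\mathcal A_\pi)$. Its ends lie on the same side, so its length is even. There is also a path from $F_\pi$ to $J$ in $H(\mathcal B_\pi)$. Its ends lie on different sides, so its length is odd. Together they form an odd path from $I$ to $J$.

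Now apply Lemma~\ref{lem:moves}(3) to $\{u,u\}+M(x,c)$ and $T(x,\alpha)$, with $V$ consisting of the tokens in $Z_1,\ldots,Z_g$. In both configurations, exactly one of the $e$ doubled tokens lies below these zones, and the others lie above them. Hence $I$ is adjacent to the branch vertex $R_1(T(x,\alpha))$. In the same way, $J$ is adjacent to $R_1(T(y,\beta))$. Adding these two edges gives an odd path between the two branch vertices, with interior in $H(\mathcal A_\pi)\cup H(\mathcal B_\pi)$.

The paths obtained for different pairs $\pi$ are internally disjoint. They form a totally odd subdivision of the complete graph on $q^gr=\Omega(k^{\lfloor2d/3\rfloor/2})$ vertices. Since $\tclo\le\tcl$, the theorem follows.
\end{proof}

\end{document}
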